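\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\renewcommand\phi{\varphi}
\def\e{\epsilon}
\def\F{\mathbb F}
\def\HH{\mathcal H}
\def\RR{\mathscr R}
\def\HS{\mathrm{HS}}
\newcommand{\mx}[1]{\mathbf{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Best constants in the strong Haagerup inequality]{Best constants in the
strong Haagerup inequality for free $\mathscr R$-diagonal elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we find the best constant in the strong Haagerup inequality of Kemp
and Speicher, for every tracial $\RR$-diagonal element and every number of variables,
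in all sufficiently large degrees. The sign of a single free cumulant decides which
polynomial is extremal. For the free group of rank $k$ we find the best constant in
every degree $n$; its square is $(1-1/k)(n+1)^{n+1}/n^n$. For arbitrary elements and
degrees, we determine the best dimension-free constant up to a factor $1+1/n$.
Finally, we show that in each degree $n\ge2$ there is an element for which no
product of linear forms is extremal.
\end{abstract}

\maketitle

\section{Introduction}

A norm inequality may have the correct order of growth and still say little about
the elements which saturate it. Our subject is an inequality of this kind. Haagerup
\cite{H} proved that a function $f$ on a free group, supported on words of length
$n$, has convolution norm $\|f\|_\ast\le(n+1)\|f\|_2$. Kemp and Speicher discovered
that the growth drops to $\sqrt n$ if the words contain no inverses, and that this
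is a general feature of $\RR$-diagonal elements. Throughout, random variables belong
to a unital $C^\ast$-algebra with a faithful tracial state $\phi$.

\begin{theorem}[\cite{KS}, Theorem 1.3]\label{KS theorem}
Let $a_1,a_2,\ldots$ be $\ast$-free copies of an $\RR$-diagonal element $a$. Every
$T=\sum_{\mx i}\lambda_{\mx i}\,a_{i_1}\cdots a_{i_n}$ with $n\ge1$ satisfies
\[ \|T\|\le C_a\sqrt n\,\|T\|_2,\qquad C_a=2^{10}\sqrt e\,\|a\|^2/\|a\|_2^2 . \]
\end{theorem}

The published version of \cite{KS} has $515$ in place of $2^{10}$, and gives the
bound $\sqrt e\sqrt{n+1}$ for the free group. The inequality has been extended to
operator coefficients by de la Salle \cite{dlS}, to families with quantum symmetries
by Brannan \cite{Br}, and to $q$-circular systems by Kemp and Miyagawa \cite{KM}.
None of these extensions lowers the constant in Theorem \ref{KS theorem}.

\medskip

Some cases of the extremal problem are understood. If all the free cumulants of $a$
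are non-negative, it is shown in \cite{KS} that $a_1^n$ is extremal. For the free
group in degree one there is the formula of Akemann and Ostrand \cite{AO}. Powers and
free products were studied in \cite{La,Ka,AV}. In particular, Kargin's theorem
\cite{Ka} shows that the growth of $\|a^n\|$ is governed by the fourth moment of $a$
rather than by its norm, and the same is true of resolvents \cite{HKS}.

\medskip

The obstacle in general is that the method of \cite{KS} replaces cumulants by their
absolute values. We work instead on the free product Hilbert space, and add one
letter at a time. (A different induction on the degree, with non-optimal constants,
appears in \cite{KM}.) The quantity carried through our induction combines an
operator norm with a Hilbert--Schmidt norm, and its growth at each step is controlled
by the $\mathscr S$-transform of $a^\ast a$.

\medskip

We call $a$ \emph{normalized} if $\|a\|_2=1$; by scaling, this is no restriction.

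\begin{definition}
Let $a$ be a normalized $\RR$-diagonal element, and let $n\ge1$, $k\ge2$. Denote by
$\HH^{(n)}(a,k)$ the span of the products $a_{i_1}\cdots a_{i_n}$ with
$1\le i_l\le k$. The {\bf best constants} are
\[ K_n(a,k)=\max\{\|T\| : T\in\HH^{(n)}(a,k),\ \|T\|_2=1\},\qquad
   K_n(a,\infty)=\sup_kK_n(a,k). \]
We set $b_k=(a_1+\cdots+a_k)/\sqrt k$ and $b_\infty=c$, where $c$ is a normalized
circular element $\ast$-free from $a$.
\end{definition}

By density, $K_n(a,\infty)$ is also the best constant for square-summable
coefficients on any infinite index set. Write
$\alpha_m=\kappa_{2m}[a,a^\ast,\ldots,a,a^\ast]$ for the alternating free cumulants,
so that $\alpha_1=1$ and $\alpha_2=\|a\|_4^4-2\ge-1$, and put
\[ \gamma_n=\|c^n\|^2=\frac{(n+1)^{n+1}}{n^n}. \]
The circular case, $K_n(c,k)^2=\gamma_n$, is in \cite{KS}. Our main result treats
all the others.

\begin{theorem}\label{main}
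Let $a$ be a normalized $\RR$-diagonal element which is not circular, and let
$d\ge2$ be least with $\alpha_d\ne0$. There is $n_0(a)$ such that, for all
$n\ge n_0(a)$ and all $2\le k\le\infty$,
\[ K_n(a,k)=\begin{cases}\|a^n\|,&\alpha_d>0,\\ \|b_k^n\|,&\alpha_d<0.\end{cases} \]
Consequently $K_n(a,k)^2/n\to e\max(1+\alpha_2,\,1+\alpha_2/k)$ as $n\to\infty$.
\end{theorem}

The norms on the right are given by a minimization in one real variable
(Proposition \ref{product}). So are those in the next theorem, which has no
restriction on the degree.

\begin{theorem}\label{uniform}
Let $a$ be a normalized $\RR$-diagonal element, and set
$\Pi_n(a)=\max_{0\le j\le n}\|a^jc^{n-j}\|$. For all $n\ge1$ and $2\le k\le\infty$,
\begin{equation}\label{two sided}
 \sqrt{1-1/k}\;\Pi_n(a)\le K_n(a,k)\le(1+1/n)\,\Pi_n(a).
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] if $(n-1)\alpha_2\ge2$, then $K_n(a,k)=\|a^n\|$;
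\item[(b)] if $n\alpha_2+2\|a\|^2\le4$, then $K_n(a,\infty)^2=\gamma_n$;
\item[(c)] in all cases, $K_n(a,\infty)^2\le\max(1,\|a\|^2-1)\,\gamma_n$.
\end{enumerate}
\end{theorem}

Since $\gamma_n\le4n$, part (c) shows that Theorem \ref{KS theorem} holds with
\[ C_a=2\max\big(1,\ \|a\|^2/\|a\|_2^2-1\big)^{1/2}. \]
For Haar unitaries we obtain the exact answer in every degree and every rank.

\begin{theorem}\label{group}
Let $2\le k<\infty$ and $n\ge1$. If $f\in\ell^2(\F_k)$ is supported on the words of
length $n$ in the generators (without inverses), then
\[ \|f\|_\ast\le\sqrt{\frac{k-1}{k}\cdot\frac{(n+1)^{n+1}}{n^n}}\;\|f\|_2 . \]
Equality holds for the indicator function of this set of words.
\end{theorem}

These results suggest that, for finite $k$, some product of $n$ linear forms is
always extremal. We show that this is false in every degree $n\ge2$ (Proposition
\ref{no product}). We do not determine $K_n(a,k)$ exactly for general $a$ and
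$n<n_0(a)$; in that range we have Theorem \ref{uniform}, whose error $1/n$ is of
optimal order (Proposition \ref{order}).

\medskip

The plan of the paper is the following. Section \ref{primer} recalls what we need
from free probability. Section \ref{products} treats products of linear forms, which
supply our lower bounds and a model for the induction. In Section \ref{general} we
prove the main estimate and deduce the three theorems. Section \ref{examples}
contains the two examples.

\section{Background from Free Probability}\label{primer}

In this section we fix notation. The facts in the first two subsections are
standard; see \cite{NS}, especially Lectures 15 and 18, and \cite{VDN}.

\subsection{$\RR$-diagonal elements}
An element $x$ is \emph{$\RR$-diagonal} if its only non-zero $\ast$-cumulants are the
alternating ones of even order, $\alpha_m[x]$. Then $\phi(x(x^\ast x)^m)=0$ for all
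$m\ge0$. Every compactly supported probability measure on $[0,\infty)$ is the law of
$x^\ast x$ for such an $x$. We use the power series
\[ R_x(y)=\sum_{m\ge1}\alpha_m[x]\,y^m,\qquad
   \psi_x(z)=\sum_{m\ge1}\phi((x^\ast x)^m)\,z^m,\qquad
   \eta_x=\frac{\psi_x}{1+\psi_x}. \]
Linear combinations and products of $\ast$-free $\RR$-diagonal elements $x_i$ are
$\RR$-diagonal. The moment-cumulant formula and the vanishing of mixed cumulants give
\begin{equation}\label{R}
 \psi_x(z)=R_x\big(z(1+\psi_x(z))^2\big),\qquad
 R_{\sum\lambda_ix_i}(y)=\sum_iR_{x_i}(|\lambda_i|^2y).
\end{equation}
If $x_1,\ldots,x_n$ are $\ast$-free and normalized, and $T=x_1\cdots x_n$, then the
multiplicativity of Voiculescu's $\mathscr S$-transform says that the compositional
inverses satisfy
\begin{equation}\label{S}
 \frac{\eta_T^{-1}(w)}{w}=\prod_{l=1}^n\frac{\eta_{x_l}^{-1}(w)}{w}.
\end{equation}

\subsection{The free product space}\label{space}
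A $\ast$-free family $(x_i)$ acts faithfully on the $L^2$-space of the algebra it
generates. This space is spanned by the unit and the reduced words, that is, the
alternating products of centred elements of the algebras $C^\ast(1,x_i)$. Let $P_i$
be the projection onto the closed span of the reduced words whose first letter is in
$C^\ast(1,x_i)$. The $P_i$ are mutually orthogonal, and
\begin{equation}\label{compress}
 (1-P_i)\,y\,(1-P_i)=\phi(y)(1-P_i),\qquad y\in C^\ast(1,x_i).
\end{equation}
If $x_i$ is centred and normalized, the cases $y=x_i$ and $y=x_ix_i^\ast$ show that
\begin{equation}\label{annihilate}
 \|(1-P_i)x_i\xi\|=\|(1-P_i)x_iP_i\xi\|\le\|P_i\xi\|\quad\text{for all vectors }\xi .
\end{equation}

\subsection{Decoupling}
The next lemma rests on an observation made in \cite{KS} for pairings and in
\cite{dlS} for general partitions.

\begin{lemma}\label{decouple}
Let $(x_i)$ be a finite $\ast$-free family of normalized $\RR$-diagonal elements, and
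let $(x_{l,i})$ be a $\ast$-free family in which $x_{l,i}$ is a copy of $x_i$. Then
$\sum\lambda_{\mx i}x_{i_1}\cdots x_{i_n}$ and
$\sum\lambda_{\mx i}x_{1,i_1}\cdots x_{n,i_n}$ have the same operator norm, and both
have $2$-norm $(\sum|\lambda_{\mx i}|^2)^{1/2}$.
\end{lemma}

\begin{proof}
Let $T$ be either element, and expand $\phi((TT^\ast)^m)$ in words and then in
cumulants. Read a word as a path, with unstarred letters stepping up and starred
letters stepping down. The $l$th letter of a monomial, and its adjoint, are steps
between the heights $l-1$ and $l$. In a contributing non-crossing partition, every
block is alternating and of even size. The letters between two consecutive elements
of a block form a union of blocks, so they produce no net change of height. Hence $l$
is constant on each block, and the two expansions agree term by term. Letting
$m\to\infty$ gives the first claim. For $m=1$ only the nested pairing contributes,
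which gives the second.
\end{proof}

In particular, when computing the norm of a product of linear forms, we may take the
factors to be $\ast$-free. We do so without further comment.

\section{Products of Linear Forms}\label{products}

In this section we compute the norm of a product of free $\RR$-diagonal elements, and
then estimate it when some factors are equal to $b_k$. The tools are familiar ones
(compare \cite{La,Ka}), but we give full proofs, since the upper bound is the pattern
for Section \ref{general}.

\subsection{Transforms}
Let $x$ be normalized and $\RR$-diagonal. Power series with non-negative coefficients
will be evaluated at any $z\ge0$, with values in $[0,\infty]$. The variables $s>0$
and $w\in(0,1)$ are always related by
\[ w=\frac{s}{1+s}. \]
Let $z_x(s)=\max\{z\ge0:\psi_x(z)\le s\}$. This continuous function is the inverse of
$\psi_x$ until it reaches the value $\|x\|^{-2}$, and is constant afterwards. Define
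$q_x$, $\sigma_x$ and $V_x$ by
\[ q_x(s)=\frac{(1+s)^2z_x(s)}{s},\qquad
   \sigma_x(w)=\frac{w}{z_x(s)}=\frac{1+s}{q_x(s)}=1+wV_x(w), \]
and $q_x(0)=1$. Since $\psi_x(z)\ge z$, the function $q_x$ is real analytic on
$[0,\|x\|^{-2})$. By Equation \ref{R},
\begin{equation}\label{inverse}
 R_x\big(s\,q_x(s)\big)=s\quad\text{for small }s .
\end{equation}
For a Haar unitary, $q_x(s)=1+s$. For the circular element $\psi_c(1/4)=1$, so
$q_c(s)=1$ for $s\le1$, and $\sigma_c(w)=1/(1-w)$ for $w\le1/2$.

\begin{lemma}\label{transforms}
\begin{enumerate}
\item[(a)] $\eta_x(z)=zh_x(z)$, where $h_x$ has non-negative coefficients and
$h_x(0)=1$. Moreover $z_x(s)=\max\{z\ge0:\eta_x(z)\le w\}$.
\item[(b)] $\log\sigma_x$ is a convex function of $\log w$.
\item[(c)] $V_x$ is non-decreasing, and $0\le1+\alpha_2[x]\le V_x\le\|x\|^2-1$. In
particular $\sigma_x$ is non-decreasing and $\sigma_x\ge1$.
\end{enumerate}
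\end{lemma}

\begin{proof}
Let $X=x^\ast x$, let $\Omega$ be the unit viewed in $L^2$, and let $P$ project onto
$\Omega^\perp$. Inserting $1=P+(1-P)$ between the factors of $X^m$ shows that
$\psi_x=\sum_{j\ge1}\eta^j$, where $\eta$ has $m$th coefficient
\[ \langle X(PX)^{m-1}\Omega,\Omega\rangle
   =\langle(X^{1/2}PX^{1/2})^{m-1}X^{1/2}\Omega,X^{1/2}\Omega\rangle\ge0 . \]
Thus $\eta=\eta_x$, and (a) follows. By H\"older's inequality the set
$\{(\log z,\log w):\eta_x(z)\le w\}$ is convex. So $\log z_x$ is concave in $\log w$,
which is (b).

For (c), note that $1+V_x(w)=1/z_x(s)-1/s$. This increases where $z_x$ is constant.
Elsewhere it equals $1/z-1/\psi_x(z)$, whose derivative is non-negative because, by
the Cauchy--Schwarz inequality,
\[ (\psi_x(z)/z)^2=\phi\big(X(1-zX)^{-1}\big)^2
   \le\phi(X)\,\phi\big(X(1-zX)^{-2}\big)=\psi_x'(z). \]
Its limits at $s=0$ and $s=\infty$ are $\phi(X^2)=2+\alpha_2[x]$ and $\|x\|^2$.
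\end{proof}

\subsection{The norm of a product}
We begin with an operator inequality for one letter. Its proof is a Schur complement
argument, of the kind used for sums of free operators by Lehner \cite{Le}, following
Picardello and Pytlik \cite{PP}.

\begin{lemma}\label{letter}
Let $x$ be a normalized $\RR$-diagonal member of a $\ast$-free family, and let $P$ be
its projection from Section \ref{space}. For every $r>0$,
\[ r\,q_x(r)\;x^\ast(r+P)^{-1}x\le r+P . \]
\end{lemma}

\begin{proof}
For $0<z<z_x(r)$ set
\[ H=\begin{pmatrix}1&-\sqrt z\,x\\-\sqrt z\,x^\ast&1\end{pmatrix},\qquad
   Q=\begin{pmatrix}1-P&0\\0&1-P\end{pmatrix}. \]
Then $H$ is positive and invertible. The diagonal entries of $H^{-1}$ have trace
$1+\psi_x(z)\le1+r$, and the off-diagonal entries have trace $0$. By Equation
\ref{compress}, $\|H^{-1/2}Q\|^2=\|QH^{-1}Q\|\le1+r$. Hence
\[ 0\le(1+r)H-Q=\begin{pmatrix}r+P&-(1+r)\sqrt z\,x\\
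   -(1+r)\sqrt z\,x^\ast&r+P\end{pmatrix}. \]
Take the Schur complement, and let $z\uparrow z_x(r)$.
\end{proof}

\begin{proposition}\label{product}
Let $x_1,\ldots,x_n$ be $\ast$-free normalized $\RR$-diagonal elements, and put
\[ T=x_1\cdots x_n,\qquad
   F=\frac1w\prod_{l=1}^n\sigma_{x_l}(w)=\frac{(1+s)^{n+1}}{s\prod_lq_{x_l}(s)} . \]
Then $\|T\|^2=\inf F$. Moreover, if $0<z<\|T\|^{-2}$, then $F=1/z$ at $s=\psi_T(z)$.
\end{proposition}

\begin{proof}
Since $(s+P_l)^{-1}=(s+1-P_l)/(s(1+s))$, Lemma \ref{letter} says that
\[ x_l^\ast(s+1-P_l)x_l\le\sigma_{x_l}(w)\,(s+P_l). \]
As $P_l\le1-P_{l+1}$, we may iterate, and obtain
$sT^\ast T\le(1+s)\prod_l\sigma_{x_l}(w)$. Thus $\|T\|^2\le\inf F$.

For the converse we use the subordination series
$\omega_l=\eta_{x_l}^{-1}\circ\eta_T$ (cf.\ \cite{Bi}). Equation \ref{S} gives
\[ \eta_T=\eta_{x_l}(\omega_l)=z\prod_jh_{x_j}(\omega_j),\qquad
   \omega_l=z\prod_{j\ne l}h_{x_j}(\omega_j). \]
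By induction on the order, the last identity shows that all coefficients of the
$\omega_l$ are non-negative. So these identities hold at every $z>0$. If
$z<\|T\|^{-2}$ and $s=\psi_T(z)$, then $\eta_{x_l}(\omega_l(z))=w<1$. It follows that
$\omega_l(z)=z_{x_l}(s)$ and $h_{x_l}(\omega_l(z))=\sigma_{x_l}(w)$. Hence $F=1/z$ at
this point, and letting $z\uparrow\|T\|^{-2}$ completes the proof.
\end{proof}

We regard $F$ as a function of $s$ or of $w$, as convenient. By Lemma
\ref{transforms}(b), $\log F$ is convex in $\log w$. So the sublevel sets of $F$ are
intervals and its local minima are global; the words ``by convexity'' will refer to
this. For $T=c^n$ the minimum is at $s=1/n$, that is, at
\[ w_0=\frac1{n+1}, \]
and it equals $\gamma_n$.

\subsection{Normalized sums}

\begin{lemma}\label{sums}
Let $2\le k<\infty$ and $\beta=1-1/k$. Then $q_{b_k}(s)=q_a(s/k)$ for
$s<1/(4\|a\|^2)$, and $\sigma_{b_k}(w)\ge\sigma_c(\beta w)$ for all $w\in(0,1)$.
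\end{lemma}

\begin{proof}
We have $R_{b_k}(y)=kR_a(y/k)$, so the first claim holds near $0$ by Equation
\ref{inverse}. Writing $a_i=P_ia_i+(1-P_i)a_iP_i$ and using the orthogonality of the
$P_i$, we get $\|b_k\|\le2\|a\|$. The first claim follows by analyticity.

Now let $z$ be small, $s=\psi_{b_k}(z)$ and $r=s/k$. Then $w=\eta_{b_k}(z)$ and
$1-\beta w=(1+r)/(1+s)$, so that
\[ z_a(r)=\frac{z}{k(1-\beta w)^2},\qquad
   \eta_a(z_a(r))=\frac r{1+r}=\frac{w}{k(1-\beta w)} . \]
Therefore the series $w=\eta_{b_k}(z)$ solves
\[ w=\frac{z}{1-\beta w}\;h_a\Big(\frac{z}{k(1-\beta w)^2}\Big). \]
If $h_a$ is replaced by $1$, the solution is $\eta_c(\beta z)/\beta$. By Lemma
\ref{transforms}(a) and induction on the order, $\eta_{b_k}$ dominates this series
coefficientwise. Thus, for any $z\ge0$ and $w\in(0,1)$, the inequality
$\eta_{b_k}(z)\le w$ implies $\eta_c(\beta z)\le\beta w$. This is the second claim.
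\end{proof}

\begin{corollary}\label{lower}
For $0\le j\le n$ and $2\le k<\infty$, we have
$\|a_1^jb_k^{n-j}\|^2\ge(1-1/k)\,\|a^jc^{n-j}\|^2$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{product} to the inequality
\[ w^{-1}\sigma_a(w)^j\sigma_{b_k}(w)^{n-j}
   \ge\beta\cdot(\beta w)^{-1}\sigma_a(\beta w)^j\sigma_c(\beta w)^{n-j}.\qedhere \]
\end{proof}

\section{General Polynomials}\label{general}

We now pass to arbitrary elements of $\HH^{(n)}(a,k)$. In Section \ref{estimate} we
extend the iteration in the proof of Proposition \ref{product}. The new difficulty is
that the parameter $s$ must be shared among the $k$ letters available at each step.
The remaining subsections apply the resulting estimate. From here on, $q=q_a$ and
$V=V_a$.

\subsection{The main estimate}\label{estimate}

\begin{proposition}\label{key}
Let $k<\infty$, $s>0$ and $0<\theta\le1+s$, and put $\nu=\theta/(1+s)$. Suppose that
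$q>\nu$ on $[0,s]$, and that
\begin{equation}\label{condition}
 \sum_{i=1}^kr_i\,\big(q(r_i)-\theta\big)\frac{q(r_i)}{q(r_i)-\nu}\ge0
 \qquad\text{whenever } r_i\ge0,\ \sum_ir_i=s .
\end{equation}
Then, for all $n\ge1$,
\[ K_n(a,k)^2\le\frac{(1+s)^{n+1}}{s\,\theta^n}=\frac1{w\nu^n}. \]
In particular, this bound holds for all $k\le\infty$ if $0<\theta\le\min_{[0,s]}q$.
\end{proposition}

The following lemma carries out the sharing.

\begin{lemma}\label{share}
Assume the hypotheses of Proposition \ref{key}. Let $E,P_1,\ldots,P_k$ be mutually
orthogonal projections, let $\zeta$ be a unit vector with all $P_i\zeta\ne0$, and let
$D=s\langle\,\cdot\,,\zeta\rangle\zeta+E$. There are $r_i>0$ with $\sum r_i\le s$ and
\[ D\le\nu^{-1}r_i\,q(r_i)\,(r_i+P_i)^{-1},\qquad 1\le i\le k. \]
\end{lemma}

\begin{proof}
Put $t_0=\|E\zeta\|^2$ and $t_i=\|P_i\zeta\|^2$. For $0<r\le s$, the operator
$G=\nu^{-1}rq(r)(r+P_i)^{-1}-E$ acts on the ranges of $P_i$, $E$ and $1-P_i-E$ by the
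positive scalars
\[ \frac{rq(r)}{\nu(1+r)},\qquad\frac{q(r)-\nu}{\nu},\qquad\frac{q(r)}{\nu}. \]
The inequality $s\langle\,\cdot\,,\zeta\rangle\zeta\le G$ is equivalent to
$s\langle G^{-1}\zeta,\zeta\rangle\le1$, and hence to $t_i\le g(r)$, where
\begin{align*}
 g(r)&=r\Big(\frac{q(r)}{\nu s}-1-\frac{t_0\nu}{q(r)-\nu}\Big)\\
     &=(1-t_0)\frac rs
       +\frac{r(q(r)-\theta)}{\nu s}\Big(1-t_0+t_0\,\frac{q(r)}{q(r)-\nu}\Big).
\end{align*}
The function $y\mapsto y/(y-\nu)$ decreases on $(\nu,\infty)$, so
$(y-\theta)\frac{y}{y-\nu}\le(y-\theta)\frac{\theta}{\theta-\nu}$ there. Thus Equation
\ref{condition} also implies $\sum r_i(q(r_i)-\theta)\ge0$. Together the two
inequalities give
\begin{equation}\label{budget}
 \sum_{i=1}^kg(r_i)\ge1-t_0\ge\sum_{i=1}^kt_i
 \qquad\text{whenever } r_i\ge0,\ \sum_ir_i=s .
\end{equation}
Now $g$ is continuous, $g(0)=0<t_i$, and $g(s)\ge t_i$ by Equation \ref{budget}. So
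there is a least $r_i\in(0,s]$ with $g(r_i)\ge t_i$. If $\sum r_i>s$, the numbers
$r_i'=sr_i/\sum_jr_j$ sum to $s$ and satisfy $g(r_i')<t_i$ for all $i$. This
contradicts Equation \ref{budget}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemma \ref{decouple} we may take $T=\sum\lambda_{\mx i}a_{1,i_1}\cdots a_{n,i_n}$,
acting on the free product space of the $a_{l,i}$, with projections $P_{l,i}$. Fix a
unit vector $\xi$. For $0\le l\le n$, define an operator $\Xi_l$ from
$\ell^2(\{1,\ldots,k\}^{n-l})$ to this space, and a projection $E_l$, by
\[ \Xi_l\,\delta_{(i_{l+1},\ldots,i_n)}=a_{l+1,i_{l+1}}\cdots a_{n,i_n}\xi,\qquad
   E_l=1-\sum_{j>l}\sum_iP_{j,i}. \]
The quantity we follow is
\[ Z_l=s\|\Xi_l\|^2+\|E_l\Xi_l\|_{\HS}^2 . \]
We have $Z_n=1+s$. Since $T\xi=\Xi_0\lambda$, we also have
$s\|T\xi\|^2\le Z_0\|T\|_2^2$. So it suffices to prove $Z_{l-1}\le Z_l/\nu$.

\medskip

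Fix $l$, and abbreviate $\Xi=\Xi_l$, $E=E_{l-1}$, $a_i=a_{l,i}$, $P_i=P_{l,i}$. Then
$E_l=E+\sum_iP_i$ is an orthogonal sum, and $\Xi_{l-1}$ is the row
$(a_1\Xi,\ldots,a_k\Xi)$. Therefore
\begin{equation}\label{sup}
 Z_{l-1}=\sup_{\|\zeta\|=1}\ \sum_i\operatorname{Tr}\big(\Xi^\ast a_i^\ast Da_i\Xi\big),
 \qquad D=s\langle\,\cdot\,,\zeta\rangle\zeta+E .
\end{equation}
By continuity we may restrict to $\zeta$ with all $P_i\zeta\ne0$. Choose $r_i$ by
Lemma \ref{share}. Then Lemma \ref{letter} gives
$a_i^\ast Da_i\le\nu^{-1}(r_i+P_i)$.

\medskip

We use this last inequality in one direction only. For fixed $i$, take an orthonormal
basis $(e_j)$ of the domain of $\Xi$ such that $\Xi^\ast a_i^\ast\zeta$ is a multiple
of $e_1$. Then
\[ \langle Da_i\Xi e_1,a_i\Xi e_1\rangle
   \le\nu^{-1}\big(r_i\|\Xi\|^2+\|P_i\Xi e_1\|^2\big). \]
For $j\ge2$ we have $a_i\Xi e_j\perp\zeta$. Since $E\le1-P_i$, Equation
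\ref{annihilate} gives
\[ \langle Da_i\Xi e_j,a_i\Xi e_j\rangle=\|Ea_i\Xi e_j\|^2\le\|P_i\Xi e_j\|^2 . \]
As $\nu\le1$, the $i$th trace in Equation \ref{sup} is at most
$\nu^{-1}(r_i\|\Xi\|^2+\|P_i\Xi\|_{\HS}^2)$. Summing over $i$, with $\sum r_i\le s$
and $\sum P_i\le E_l$, yields $Z_{l-1}\le Z_l/\nu$.
\end{proof}

When $q$ is increasing we will take $\theta=q(\rho)$ with $\rho=s/k$. The $i$th term
of Equation \ref{condition} is then $(r_i-\rho)W(r_i)$, where
\begin{equation}\label{W}
 W(r)=r\,\Delta(r)\,\frac{q(r)}{q(r)-\nu},\qquad
 \Delta(r)=\frac{q(r)-q(\rho)}{r-\rho}.
\end{equation}
So \emph{Equation \ref{condition} holds if $W$ is non-decreasing on $[0,s]$}, because
in that case $\sum(r_i-\rho)W(r_i)\ge W(\rho)\sum(r_i-\rho)=0$.

\subsection{Haar unitaries}

\begin{proof}[Proof of Theorem \ref{group}]
In the regular representation the generators of $\F_k$ are $\ast$-free Haar
unitaries, so $q(r)=1+r$. Let $\beta=1-1/k$. For any $s>0$ take $\theta=1+s/k$, so
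that $\nu=1-\beta w<1$. Here $W(r)=(1+r)\cdot r/(r+1-\nu)$ is increasing. By
Proposition \ref{key},
\[ K_n(a,k)^2\le\inf_{0<w<1}\frac1{w(1-\beta w)^n}=\beta\gamma_n, \]
the infimum being the value at $w=1/(\beta(n+1))\le1$. The indicator function
corresponds to a multiple of $b_k^n$, and $\|b_k^n\|^2\ge\beta\gamma_n$ by Corollary
\ref{lower}.
\end{proof}

\subsection{Large degrees}
When $n$ is large, only small values of $s$ matter. There, Equation \ref{inverse}
gives
\begin{equation}\label{expansion}
 q(r)=1-\alpha_d\,r^{d-1}+O(r^d).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The elements $a_1^n$ and $b_k^n$ are unit vectors in $\HH^{(n)}(a,k)$, and
$K_n(a,\infty)\ge\|c^n\|$ by Corollary \ref{lower}. So only the upper bounds need
proof.

\medskip

Suppose $\alpha_d>0$. Then $q$ decreases on some interval $[0,\e]$. For $s\le\e$,
Proposition \ref{key} with $\theta=q(s)$ bounds $K_n(a,k)^2$ by
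$F(s)=(1+s)^{n+1}/(sq(s)^n)$. If $n>1/\e$, then $F$ increases on $[1/n,\e]$, so by
convexity its minimum is attained in $(0,1/n]$. This minimum is $\|a^n\|^2$.

\medskip

Suppose $\alpha_d<0$. By Equation \ref{expansion} and analyticity, there are $C\ge1$
and $\e>0$ such that
\[ q'>0,\qquad q''\ge-Cq',\qquad rq'(r)\le q(r)-1+Cr^2\qquad\text{on }(0,\e]. \]
(For the second inequality, note that $q'(0)>0$ if $d=2$, while $q''\ge0$ near $0$ if
$d>2$.) Shrink $\e$ so that $\e<1/(16C)$ and $\e<1/(4\|a\|^2)$. Lemma
\ref{transforms}(c) also gives $q(r)\le1+r$ and $q'/q\le1$.

Let $k<\infty$, $s\le\e$ and $\theta=q(s/k)\le1+s/2$. Then $1-\nu\ge s/3$, so $q>\nu$
on $[0,s]$. We check that $W$ in Equation \ref{W} increases. From
$\Delta(r)=\int_0^1q'(\rho+t(r-\rho))\,dt$ we get $\Delta>0$ and
$\Delta'\ge-C\Delta$. For $0<r\le s$ we have $0\le q(r)-1\le s$, and so
\[ \frac{rq'(r)}{q(r)-\nu}\le\frac{q(r)-1+Cs^2}{q(r)-1+s/3}\le\frac34+3Cs . \]
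Hence
\[ \frac{rW'}{W}=1+\frac{r\Delta'}{\Delta}+\frac{rq'}{q}-\frac{rq'}{q-\nu}
   \ge\frac14-4Cs>0 . \]
Proposition \ref{key} now bounds $K_n(a,k)^2$ by $(1+s)^{n+1}/(sq(s/k)^n)$ for all
$s\le\e$. By Lemma \ref{sums}, this is the function $F$ associated with $b_k^n$. If
$n>4/\e$, then at $s=4/n$ we have
\[ (\log F)'(s)\ge\frac{n+1}{1+s}-\frac n4-\frac nk>0 . \]
By convexity $F$ attains its minimum $\|b_k^n\|^2$ in $(0,4/n]$, as required. Note
that $\e$ does not depend on $k$. For $k=\infty$, use $s=1/n$ and
$\theta=1=\min_{[0,s]}q$ to get $K_n(a,\infty)^2\le\gamma_n$.

\medskip

Finally, let $x$ be $a$ in the first case and $b_k$ in the second. Then
$v=1+\alpha_2[x]$ equals $\max(1+\alpha_2,1+\alpha_2/k)\ge1/2$. For $x^n$, at $w=t/n$,
we have $F/n\to e^{vt}/t$ locally uniformly in $t>0$. By convexity
$\|x^n\|^2/n\to ev$, as in \cite{Ka}.
\end{proof}

\subsection{Arbitrary degrees}
Given $w$, put $U=\max(1,V(w))$. For $r\le s$ and $u=r/(1+r)\le w$,
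\[ \frac1{q(r)}=(1-u)(1+uV(u))\le\frac{1+uU}{1+u}\le\frac{1+wU}{1+w}. \]
So we may take $\theta=(1+w)/(1+wU)$ in Proposition \ref{key}, which gives
\begin{equation}\label{general bound}
 K_n(a,\infty)^2\le\frac1w\left(\frac{1+w\max(1,V(w))}{1-w^2}\right)^n,\qquad0<w<1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{uniform}]
(c) Let $M=\max(1,\|a\|^2-1)\ge V$. Taking $w=w_0/M$ in Equation \ref{general bound}
gives the bound $Mw_0^{-1}(1-w_0)^{-n}=M\gamma_n$.

\medskip

(b) Since $\alpha_2\ge-1$, the hypothesis implies $\|a\|^2<n+2$. It then gives
\[ \psi_a\Big(\frac1{n+2}\Big)
   \le\frac1{n+2}+\frac{2+\alpha_2}{(n+2)(n+2-\|a\|^2)}\le\frac1n . \]
Thus $z_a(1/n)\ge1/(n+2)$, which means $V(w_0)\le1$. Equation \ref{general bound} at
$w_0$ gives $K_n(a,\infty)^2\le\gamma_n$, and Corollary \ref{lower} gives the reverse
inequality.

\medskip

(a) Here $V\ge(n+1)/(n-1)$. For any constant $v\ge(n+1)/(n-1)$, the function
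$(1-u)(1+uv)$ is non-decreasing on $(0,w_0]$, and $u^{-1}(1+uv)^n$ is non-decreasing
on $[w_0,1)$. As $V$ is non-decreasing, both statements remain true with $V(u)$ in
place of $v$. The first says that $q$ is non-increasing on $[0,1/n]$, so
$\theta=q(s)$ is allowed in Proposition \ref{key} for $s\le1/n$. The second says that
the infimum giving $\|a^n\|^2$ may be restricted to these $s$.

\medskip

We turn to Equation \ref{two sided}. The lower bound is Corollary \ref{lower}. For
the upper bound, write $\Pi=\Pi_n(a)$, $L=(1+1/n)\Pi^2$, and
\[ F_j(w)=w^{-1}\sigma_a(w)^j\sigma_c(w)^{n-j},\qquad\text{so that }\inf F_j\le\Pi^2 . \]
On $(0,w_0]$ the function $F_0$ decreases from $\infty$ to $\gamma_n<L$. Let $w_1<w_0$
satisfy $F_0(w_1)=L$. We claim that $F_n(w)\le L$ for some $w\in[w_1,w_0]$. Granting
this, and using $1+w\le\sigma_c(w)$, Equation \ref{general bound} gives
\[ K_n(a,\infty)^2\le\frac{\max(F_0(w),F_n(w))}{(1-w_0^2)^n}
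   \le\frac{L}{1-nw_0^2}\le(1+1/n)^2\,\Pi^2 . \]

Suppose the claim fails. Then $\sigma_a>\sigma_c$ on $[w_1,w_0]$. Hence $V(w_0)>1$,
and $F_j(w_1)\ge L$ for every $j$. By convexity, each non-empty interval
$J_j=\{F_j<L\}$ lies on one side of $w_1$, and $J_0$ lies on the right.

We next show that $J_n$ lies on the left. The ratio of
$\inf_{0<w<1}w^{-1}(1+w)^n$ to $w_0^{-1}(1+w_0)^n$ is $2/3$ if $n=1$. For $n\ge2$ it
is
\[ \frac{n}{n+2}\Big(1+\frac{2}{(n-1)(n+2)}\Big)^{n-1}\ge\frac{n(n+4)}{(n+2)^2}. \]
In both cases it is at least $n/(n+1)$. Since $V(w_0)>1$, the function
$\sigma_a(w)/(1+w)$ is non-decreasing on $[w_0,1)$. It follows that
$F_n\ge\frac n{n+1}F_n(w_0)>\Pi^2$ there. Also $F_n>L$ on $[w_1,w_0]$. So $F_n$
approaches its infimum to the left of $w_1$, and $J_n$ lies on the left.

Finally, if $J_{j+1}$ lies on the left, then $\sigma_a\ge1$ gives
\[ \inf_{(0,w_1)}F_j\le\frac1{1-w_1}\inf_{(0,w_1)}F_{j+1}\le\frac{\Pi^2}{1-w_1}<L, \]
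so $J_j$ lies on the left as well. Descending to $j=0$ gives a contradiction.
\end{proof}

\section{Two Examples}\label{examples}

In this last section we let $a$ depend on the degree. The first example shows that
the error in Theorem \ref{uniform} has the right order. The second shows that
products of linear forms do not always give the best constant.

\subsection{The error term}

\begin{proposition}\label{order}
Let $a$ be the normalized $\RR$-diagonal element for which $a^\ast a$ is $2+1/n$ times
a projection. Then, as $n\to\infty$,
\[ K_n(a,2)\ge\Big(1+\frac{1+o(1)}{8n}\Big)\Pi_n(a). \]
\end{proposition}

\begin{proof}
Here $V\equiv1+1/n$, so $\sigma_a(w_0)=\sigma_c(w_0)$. By Proposition \ref{product},
$\Pi_n(a)^2=\gamma_n$. Also $1/q(r)=1+r(1/n-r)/(1+r)^2$. By Lemma \ref{sums}, the
function associated with $b_2^n$ satisfies, at $s=t/n$,
\[ F=\frac{(1+s)^{n+1}}{s}\Big(1+\frac{t(2-t)}{4n}+O(n^{-2})\Big) \]
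uniformly for $t\in[1/2,2]$. Since $F/n\to e^t/t$, by convexity the minimum is
attained at $t=1+o(1)$. The first factor is at least $\gamma_n$, so
$\|b_2^n\|^2\ge(1+(1+o(1))/4n)\gamma_n$.
\end{proof}

In this example $\alpha_2=1/n$. Hence the hypothesis of Theorem \ref{uniform}(a)
cannot be weakened to $n\alpha_2\ge1$.

\subsection{Extremal polynomials which do not factor}

\begin{proposition}\label{no product}
For each $n\ge2$ there is a normalized $\RR$-diagonal element $a$ such that
$K_n(a,2)$ is not attained by any product of $n$ linear forms.
\end{proposition}

\begin{proof}
We perturb the circular element so that the best products have unequal coefficients,
and then show that these products fail a first-order condition.

\medskip

\emph{Step 1: the element.} The law of $c^\ast c$ has a density on $[0,4]$.
Multiplying it by a polynomial close to $1$, we can realize any small change in its
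first four moments, and hence in $\alpha_1,\ldots,\alpha_4$. So for some $\delta>0$
and all large $N$, there is an $\RR$-diagonal element of norm at most $2$ with
\[ (\alpha_1,\alpha_2,\alpha_3,\alpha_4)=\big(1,\ 7\delta/(4n^2N^2),\ 0,\ -\delta\big). \]
Its cumulants satisfy $|\alpha_m|\le32^{2m}$, by the general bound
$|\alpha_m[x]|\le(16\|x\|)^{2m}$ from \cite{KS}. Let $a$ be the normalized sum of $N$
$\ast$-free copies of it, and let $\e=\delta N^{-3}$. By Equation \ref{R}, uniformly
on the disc $|y|\le2$ as $N\to\infty$,
\[ R_a(y)=y+\e f(y)+o(\e),\qquad f(y)=\frac{7y^2}{4n^2}-y^4 . \]

\emph{Step 2: the best products.} We work in the decoupled model of Lemma
\ref{decouple}, where phases can be absorbed into the $a_{l,i}$. A product of
$2$-norm one is then $T=x_1\cdots x_n$ with
$x_l=\sqrt{p_l}\,a_{l,1}+\sqrt{1-p_l}\,a_{l,2}$. All error terms below are uniform in
the $p_l\in[0,1]$. Put $f_p(y)=f(py)+f((1-p)y)$. On $|s|\le1$, the series $R_{x_l}$
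has an analytic inverse
\[ y_l(s)=s-\e f_{p_l}(s)+o(\e). \]
For large $N$, the function $y_l(s)/(1+s)^2$ has positive derivative on $[0,3/4]$. By
Equation \ref{R}, its inverse continues $\psi_{x_l}$ analytically along the positive
axis. Pringsheim's theorem therefore gives $sq_{x_l}(s)=y_l(s)$ on $[0,3/4]$. By
convexity and analyticity, the function $F$ associated with $T$ has a unique minimizer
$s_\ast=1/n+o(1)$, and
\[ \log\|T\|^2=\log\gamma_n+\e n\sum_lf_{p_l}(1/n)+o(\e). \]
With $v=p(1-p)$ we have $n^4f_p(1/n)=\frac34+\frac v2-2v^2$, which is largest only at
$v=1/8$. Suppose now that $T$ attains $K_n(a,2)$. Then in particular it is best among
products, so
\begin{equation}\label{weights}
 p_l(1-p_l)=1/8+o(1),\qquad1\le l\le n .
\end{equation}

\emph{Step 3: mixed moments.} For $J\subset\{1,2\}$, let $T_J$ be obtained from $T$ by
replacing $x_l$ with $\sqrt{p_l}\,a_{l,1}$ for $l\in J$. We claim that, for
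$0<z<\|T\|^{-2}$ and $s=\psi_T(z)$,
\begin{equation}\label{mixed}
 \Phi_J:=\phi\big(zT_JT^\ast(1-zTT^\ast)^{-1}\big)=s\prod_{l\in J}\pi_l(s),
 \qquad\pi_l(s)=\frac{R_a(p_l\,y_l(s))}{s}.
\end{equation}
By Proposition \ref{product}, $F(s)=1/z$, so $s$ increases from $0$ to $s_\ast$ as $z$
increases from $0$ to $\|T\|^{-2}$. Both sides are therefore analytic in $z$, and we
may argue with power series.

Write $T=A_lx_lB_l$, where $A_l=x_1\cdots x_{l-1}$ and $B_l=x_{l+1}\cdots x_n$, and set
\[ Y_l=z\,\phi\big(A_l^\ast(1-zTT^\ast)^{-1}A_l\big)\,
          \phi\big(B_l(1-zT^\ast T)^{-1}B_l^\ast\big). \]
Place each word of $\Phi_J$ on a circle, and sort the non-crossing partitions by the
block through the $l$th letter, $l\in\{1,2\}$. If this block has size $2m$, its
cumulant is $\alpha_m[x_l]$ when $l\notin J$ and $p_l^m\alpha_m[a]$ when $l\in J$. For
$J\subset\{l\}$, its $2m$ gaps are alternately of the forms
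$B_l(T^\ast T)^jB_l^\ast$ and $A_l^\ast(TT^\ast)^jA_l$, with arbitrary exponents
$j\ge0$. Each gap contributes its trace, so their total weight is $Y_l^m$. Taking
$J=\emptyset$ gives $s=R_{x_l}(Y_l)$, that is, $Y_l=y_l(s)$. Taking $J=\{l\}$ gives
$\Phi_{\{l\}}=R_a(p_lY_l)=s\pi_l$.

Now sort by both blocks, of sizes $2m_1$ and $2m_2$. The second block lies in the first
gap of the first block. The other $2m_1-1$ gaps of the first block, and the $2m_2-1$
inner gaps of the second, have the forms above. One more gap follows the last element
of the second block; it is empty or of the form $x_1^\ast(TT^\ast)^jTB_1^\ast$. So the
total weight is $C(z)Y_1^{m_1-1}Y_2^{m_2-1}$, with $C$ independent of $m_1$, $m_2$ and
$J$. The sums over $m_1$ and $m_2$ factor, whence
$\Phi_{\{1,2\}}\Phi_\emptyset=\Phi_{\{1\}}\Phi_{\{2\}}$. This proves Equation
\ref{mixed}.

\medskip

\emph{Step 4: the first-order condition.} Let $G=(1-zTT^\ast)^{-2}$, so that
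$\phi(TT^\ast G)=\psi_T'(z)$ and $\phi(G)=1+s+z\psi_T'(z)$. On the decoupled copy of
$\HH^{(n)}(a,2)$, define $\Lambda_z(S)=\phi(ST^\ast G)/\psi_T'(z)$. Then
$\Lambda_z(T)=1$, and by the Cauchy--Schwarz inequality
\[ |\Lambda_z(S)|^2\le\|S\|^2\Big(z+\frac{1+s}{\psi_T'(z)}\Big). \]
Let $z\uparrow\|T\|^{-2}$. Since $F(s)=1/z$ and $F'(s_\ast)=0$, we have
$\psi_T'(z)\to\infty$. As $T$ is extremal, any limit point $\Lambda$ satisfies
$|\Lambda(S)|\le\|S\|/\|T\|\le\|S\|_2$ and $\Lambda(T)=1$. This forces
$\Lambda(S)=\phi(ST^\ast)$, and so $\Lambda(T_J)=\prod_{l\in J}p_l$.

On the other hand $\Lambda_z(T_J)=d\Phi_J/ds$. Hence, at $s_\ast$,
\[ (s\pi_1)'=p_1,\qquad(s\pi_2)'=p_2,\qquad(s\pi_1\pi_2)'=p_1p_2 . \]
Since $(s\pi_1\pi_2)'=(s\pi_1)'\pi_2+\pi_1(s\pi_2)'-\pi_1\pi_2$, these equations give
$(\pi_1-p_1)(\pi_2-p_2)=0$. But with $p=p_l$, $v=p(1-p)$ and
$y=y_l(s_\ast)=1/n+o(1)$,
\[ s_\ast\big(\pi_l(s_\ast)-p\big)=R_a(py)-pR_{x_l}(y)
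   =\e\,n^{-4}\,v\,(2p-1)\big(\tfrac34+v\big)+o(\e). \]
By Equation \ref{weights}, $v\to1/8$ and $(2p-1)^2\to1/2$. So this is non-zero for
$l=1,2$ once $N$ is large, a contradiction.
\end{proof}

\end{document}
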